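\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fcal}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\bx}{\mathbf x}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\tdeg}{\operatorname{tdeg}}
\newcommand{\dist}{\operatorname{dist}}

\title[Open Invariant Sets and Multivariate Mean Equicontinuity]{Open Invariant Sets and Multivariate Mean Equicontinuity for Minimal Amenable Group Actions}
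\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countably infinite discrete amenable group act minimally on a compact
metric space, and let $r\ge2$. Liu proved that three conditions are
equivalent: Weyl mean $r$-equicontinuity, mean $r$-equicontinuity along one
F{\o}lner sequence, and conditional topomorphic degree at most $r-1$. We give
a short, self-contained proof. The difficult implication follows from
McMahon's lemma on sections of open invariant sets, Jensen's inequality and
the mean ergodic theorem, with an explicit sensitivity constant. No
measure-theoretic compact factors, ergodic decompositions or measurable
selections are used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In an equicontinuous system, two points that start close together stay close
at all times. In a mean equicontinuous system, only the average distance
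between their orbits has to be small. The notion has its roots in the work of
Fomin \cite{Fomin} and Auslander \cite{Auslander1959}, and its present form
is due to Li, Tu and Ye \cite{LiTuYe}.

For a minimal system, mean equicontinuity can be read off from the map onto
the maximal equicontinuous factor: it holds exactly when this map is a
measure-theoretic isomorphism for every invariant measure. This is a theorem
of Downarowicz and Glasner \cite{DG} for $\mathbb Z$-actions, and of Fuhrmann,
Gr\"oger and Lenz \cite{FGL} for amenable groups.

To allow several points in a fiber, one replaces pairs by $r$-tuples and
averages the smallest distance between two coordinates. Li, Ye and Yu
\cite{LiYeYu} studied the resulting form of sensitivity. Breitenb\"ucher,
Haupt and J\"ager \cite{BHJ} defined the complementary property, mean
$r$-equicontinuity. They showed that $m$-to-one topomorphic extensions have
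this property for $r=m+1$, and they proposed the following characterization.

\begin{conjecture}[\cite{BHJ}]\label{conj}
The $m$-to-one topomorphic extensions of maximal equicontinuous factors are,
among minimal $\mathbb Z$-systems, exactly the mean $(m+1)$-equicontinuous
systems that fail to be mean $m$-equicontinuous.
\end{conjecture}

Liu \cite{Liu} proved the conjecture in the following setting, which we keep
throughout. A countably infinite discrete amenable group $G$ acts minimally on
a compact metric space $(X,d)$. We write $\pi:X\to Y$ for the map onto the
maximal equicontinuous factor, and $\nu$ for the unique invariant probability
measure on $Y$. Every invariant probability measure $\mu\in\M_G(X)$ has a
disintegration $\mu=\int_Y\mu_y\,d\nu(y)$ over $\pi$, and Liu's
\emph{conditional topomorphic degree} is
\[
 \tdeg_G(X):=\sup_{\mu\in\M_G(X)}\ \esssup_{y\in Y}|\supp(\mu_y)|
 \in\{1,2,\ldots\}\cup\{\infty\}.
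\]
For $G=\mathbb Z$, being an $m$-to-one topomorphic extension amounts to
$\tdeg_G(X)=m$ \cite[Proposition~3.1]{BHJ}. Hence the next theorem contains
Conjecture~\ref{conj}. The mean distance $D_{r,\Fcal}$ and the two
equicontinuity properties are recalled in Section~\ref{subsec:definitions}.

\begin{theorem}[{Liu \cite[Theorem~1.1]{Liu}}]\label{thm:main}
For each $r\ge2$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $(X,G)$ is Weyl mean $r$-equicontinuous.
\item There is a F{\o}lner sequence $\Fcal$ for which $(X,G)$ is
$\Fcal$-mean $r$-equicontinuous.
\item $\tdeg_G(X)\le r-1$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof. The hard implication is
(ii)$\Rightarrow$(iii), because the degree provides separated points in one
fiber of $\pi$, whereas (ii) concerns points in a small open set
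$U\subseteq X$. Liu connects the two through the measure-theoretic maximal
compact factors of the ergodic measures. His proof represents these factors as
homogeneous spaces, builds a family of joinings indexed by their phases, and
shows that almost all of these joinings are ergodic. It then bounds two kinds
of multiplicity and combines them through a formula for the degree. We replace
these steps by a single estimate.

\begin{theorem}\label{thm:local}
Let $r\ge2$, let $\mu\in\M_G(X)$, and let $V_1,\ldots,V_r\subseteq X$ be
nonempty Borel sets. Put
\begin{equation}\label{eq:ac}
 a:=\int_Y\min_{1\le i\le r}\mu_y(V_i)\,d\nu(y),
 \qquad
 c:=\min_{i<j}\dist(V_i,V_j).
\end{equation}
Then, for every nonempty open set $U\subseteq X$ and every F{\o}lner sequence
$\Fcal$,
\[
 \sup_{\bx\in U^r}D_{r,\Fcal}(\bx)\ge c\,a^r.
\]
\end{theorem}

As in \cite{Liu}, we look for an invariant measure on $X^r$ that charges both
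$U^r$ and $V_1\times\cdots\times V_r$. We do not need it to be ergodic; it is
enough that the translates of $U^r$ cover almost everything. Such a measure
can be written down directly. Choose a random small ball in $Y$, and then
choose $r$ points independently according to $\mu$, conditioned to lie over
that ball. By Jensen's inequality, the resulting tuple lies in
$V_1\times\cdots\times V_r$ with probability at least $a^r$, whatever the
radius. Its law is also absolutely continuous with respect to
$\mu^{\otimes r}$. This is the reason for using balls rather than fibers:
modulo $\mu^{\otimes r}$-null sets, an open invariant subset of $X^r$ does not
distinguish between points of one fiber. It follows that the random tuple
almost surely lies in a translate of $U^r$ once the radius is small.

The fact about open invariant sets comes from McMahon's work on the regionally
proximal relation \cite{McMahon}; see also \cite[Chapter~9]{Auslander1988} and
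\cite{Dai}. Lemma~\ref{lem:mcmahon} is his, and we include its short proof.
Proposition~\ref{prop:saturation} is an almost-everywhere counterpart of a
theorem of McMahon and Wu \cite{McMahonWu}, in which the orbit closure of an
open rectangle contains the product of the saturations of its sides. The use
of the mean ergodic theorem to make up for the non-invariance of
$D_{r,\Fcal}$ appears for $r=2$ in \cite{FGL}. Our contribution is to combine
these tools with the averaged measure described above.

The implication (iii)$\Rightarrow$(i) is proved in \cite{Liu}, following
\cite{BHJ}, with measurable branches of $\pi$ and Lusin's theorem. We use
instead a limit of empirical measures, a standard device in the case $r=2$
(compare \cite{DG,FGL}). No result of \cite{Liu} or \cite{BHJ} enters our
proof. The further theorems of \cite{Liu}, on the degree formula, independence
and realization, are not treated here.

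\subsection*{Organization of the paper}
Section~\ref{sec:preliminaries} fixes notation and records two standard
lemmas. Section~\ref{sec:localization} proves Theorem~\ref{thm:local}, and
Section~\ref{sec:main-proof} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and conventions}
By a $G$-system $(Z,G)$ we mean an action of $G$ by homeomorphisms of a
compact metric space. Its set of invariant Borel probability measures is
$\M_G(Z)$. Products carry the diagonal action, and $GA:=\bigcup_{g\in G}gA$.
We write $A\subseteq B\pmod\eta$ if $\eta(A\setminus B)=0$.

We fix a compatible invariant metric $d_Y$ on $Y$. Its open balls satisfy
$gB(y,\delta)=B(gy,\delta)$. Maximality of $Y$ means that every factor map from
$X$ onto an equicontinuous system factors through $\pi$. We also use the
well-known semi-openness of $\pi$.

\begin{lemma}\label{lem:semiopen}
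If $U\subseteq X$ is nonempty and open, then $\pi(U)$ has nonempty interior.
\end{lemma}

\begin{proof}
Take a closed set $K\subseteq U$ with nonempty interior. By minimality and
compactness, finitely many translates of $K$ cover $X$. Thus finitely many
translates of the closed set $\pi(K)$ cover $Y$, so $\pi(K)$ is not nowhere
dense.
\end{proof}

\subsection{F{\o}lner averages}
A F{\o}lner sequence $\Fcal=(F_n)$ consists of nonempty finite subsets of $G$
with $|gF_n\triangle F_n|/|F_n|\to0$ for all $g\in G$. For a $G$-system
$(Z,G)$ and $f\in C(Z)$, put
\[
 A_nf(z):=\frac1{|F_n|}\sum_{g\in F_n}f(gz),
 \qquad
 \overline A_{\Fcal}f(z):=\limsup_{n\to\infty}A_nf(z).
\]
The mean ergodic theorem \cite[Theorem~8.13]{EW} states that, for each
$\theta\in\M_G(Z)$, the averages $A_nf$ converge in $L^2(\theta)$ to the
orthogonal projection of $f$ onto the $G$-invariant elements of $L^2(\theta)$.

\begin{lemma}\label{lem:averages}
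Let $f\in C(Z)$, and let $\Fcal$ be a F{\o}lner sequence.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item For each $z\in Z$, some $\theta\in\M_G(Z)$ supported on $\overline{Gz}$
satisfies $\int f\,d\theta=\overline A_{\Fcal}f(z)$.
\item If $\theta\in\M_G(Z)$ and $E\subseteq Z$ is a Borel set with
$\theta(GE)=1$, then $\int f\,d\theta\le\sup_E\overline A_{\Fcal}f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a weak* cluster point of $|F_n|^{-1}\sum_{g\in F_n}\delta_{gz}$ along
a subsequence that realizes the upper limit. It is invariant by the F{\o}lner
property.

(b) Let $s$ be the supremum, and let $f^*$ be the $L^2(\theta)$-limit of
$A_nf$. A subsequence converges almost everywhere, so
$f^*\le\overline A_{\Fcal}f\le s$ almost everywhere on $E$. Since $f^*$ and
$\theta$ are invariant and $G$ is countable, $f^*\le s$ almost everywhere on
$GE$. Hence $\int f\,d\theta=\int f^*\,d\theta\le s$.
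\end{proof}

\subsection{Mean distances of tuples}\label{subsec:definitions}
For $r\ge2$ and $\bx=(x_1,\ldots,x_r)\in X^r$, set
\[
 D_r(\bx):=\min_{i<j}d(x_i,x_j),
 \qquad
 D_{r,\Fcal}:=\overline A_{\Fcal}D_r,
 \qquad
 D_r^W:=\sup_{\Fcal}D_{r,\Fcal},
\]
where the supremum runs over all F{\o}lner sequences.

\begin{definition}
We call $(X,G)$ \emph{$\Fcal$-mean $r$-equicontinuous} if each
$\varepsilon>0$ admits $\delta>0$ such that $D_{r,\Fcal}(\bx)<\varepsilon$
whenever $\max_{i<j}d(x_i,x_j)<\delta$. Replacing $D_{r,\Fcal}$ by $D_r^W$
defines \emph{Weyl mean $r$-equicontinuity}.
\end{definition}

\section{Open invariant sets and localization}\label{sec:localization}

In this section we fix $r\ge2$ and $\mu\in\M_G(X)$. We first show that the
orbit of $U^r$ almost covers a rectangle made of whole fibers. We then
construct the measure that proves Theorem~\ref{thm:local}.

\subsection{Sections of open invariant sets}

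\begin{lemma}[McMahon]\label{lem:mcmahon}
Let $(Z,G)$ be a $G$-system, let $\eta\in\M_G(Z)$, and let
$W\subseteq X\times Z$ be open and invariant. Write
$W_x:=\{z\in Z:(x,z)\in W\}$. Then
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $\eta(W_x)$ does not depend on $x$;
\item $\eta(W_x\triangle W_{x'})=0$ whenever $\pi(x)=\pi(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x_n\to x$. As $W$ is open, each point of $W_x$ belongs to
$W_{x_n}$ for all large $n$. By dominated convergence,
\begin{equation}\label{eq:sections}
 \eta(W_x\setminus W_{x_n})\to0.
\end{equation}
Given $x,x'\in X$, minimality allows us to take $x_n=g_nx'$ with $g_n\in G$.
Then $W_{x_n}=g_nW_{x'}$ has the same measure as $W_{x'}$, so
\eqref{eq:sections} gives $\eta(W_x)\le\eta(W_{x'})$. Exchanging $x$ and $x'$
proves (a).

Consider the $G$-invariant pseudometric
$\rho(x,x'):=\eta(W_x\triangle W_{x'})$ on $X$. By (a), it equals
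$2\eta(W_x\setminus W_{x'})$, so \eqref{eq:sections} shows that
$\rho(x,x_n)\to0$ whenever $x_n\to x$. Identify points at $\rho$-distance
zero. The resulting metric space is a continuous equivariant image of $X$ on
which $G$ acts by isometries, so it is an equicontinuous factor. The quotient
map therefore factors through $\pi$, which is (b).
\end{proof}

\begin{proposition}\label{prop:saturation}
Let $U\subseteq X$ and $O\subseteq Y$ be open, with $O\subseteq\pi(U)$, and put
$\widetilde U:=\pi^{-1}(O)$. Then
\[
 G(\widetilde U^r)\subseteq G(U^r)\pmod{\mu^{\otimes r}}.
\]
\end{proposition}

\begin{proof}
Let $C\subseteq X^{r-1}$ be open. Put $W:=G(U\times C)$ and
$\eta:=\mu^{\otimes(r-1)}$. For each $x\in\widetilde U$ there is $x'\in U$ with
$\pi(x')=\pi(x)$. Since $C\subseteq W_{x'}$, Lemma~\ref{lem:mcmahon}(b) gives
$\eta(C\setminus W_x)=0$. By Fubini's theorem,
$(\widetilde U\times C)\setminus W$ is $\mu^{\otimes r}$-null, and so are its
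countably many translates. Thus
\[
 G(\widetilde U\times C)\subseteq G(U\times C)\pmod{\mu^{\otimes r}}.
\]
By symmetry, the same replacement of $U$ by $\widetilde U$ can be made in any
coordinate of an open rectangle. Starting from $U^r$, make it in each of the
$r$ coordinates in turn.
\end{proof}

\subsection{Independent points over a random ball}
Let $\delta>0$. Lemma~\ref{lem:mcmahon}(a), applied to $\eta=\nu$ and the set
$\{(x,y)\in X\times Y:d_Y(\pi(x),y)<\delta\}$, shows that
$\beta:=\nu(B(y,\delta))$ does not depend on $y$. Finitely many of these balls
cover $Y$, so $\beta>0$. Define probability measures on $X$ and on $X^r$ by
\[
 \mu_{y,\delta}:=\frac1\beta\,\mu|_{\pi^{-1}B(y,\delta)},
 \qquad
 \theta_\delta:=\int_Y\mu_{y,\delta}^{\otimes r}\,d\nu(y).
\]
The integrand is measurable in $y$ by Fubini's theorem. Since
$g_*\mu_{y,\delta}=\mu_{gy,\delta}$ and $\nu$ is invariant, we have
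$\theta_\delta\in\M_G(X^r)$.

\begin{proposition}\label{prop:theta}
Let $V_1,\ldots,V_r\subseteq X$ be Borel sets, let $a$ be as in \eqref{eq:ac},
and let $U\subseteq X$ be nonempty and open. Then
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $\theta_\delta(V_1\times\cdots\times V_r)\ge a^r$ for every $\delta>0$;
\item $\theta_\delta(G(U^r))=1$ for all sufficiently small $\delta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put
\[
 \varphi(y):=\min_i\mu_y(V_i),
 \qquad
 \varphi_\delta(y):=\frac1\beta\int_{B(y,\delta)}\varphi\,d\nu.
\]
Disintegrating $\mu$ gives $\mu_{y,\delta}(V_i)\ge\varphi_\delta(y)$ for every
$i$. All balls of radius $\delta$ have measure $\beta$, so Fubini's theorem
gives $\int\varphi_\delta\,d\nu=\int\varphi\,d\nu=a$. By Jensen's inequality,
\[
 \theta_\delta(V_1\times\cdots\times V_r)
 =\int_Y\prod_{i=1}^r\mu_{y,\delta}(V_i)\,d\nu(y)
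 \ge\int_Y\varphi_\delta^{\,r}\,d\nu\ge a^r.
\]

(b) By Lemma~\ref{lem:semiopen}, there is $y_0\in Y$ such that
$O:=B(y_0,2\delta)\subseteq\pi(U)$ for all small $\delta$. Fix such a $\delta$
and put $\widetilde U:=\pi^{-1}(O)$. Given $y\in Y$, use minimality to choose
$g\in G$ with $d_Y(gy_0,y)<\delta$. Then $B(y,\delta)\subseteq gO$, so
$\mu_{y,\delta}^{\otimes r}$ is concentrated on $g(\widetilde U^r)$. This
measure is absolutely continuous with respect to $\mu^{\otimes r}$, and hence
it gives full mass to $G(U^r)$ by Proposition~\ref{prop:saturation}. Now
integrate over $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose $\delta$ as in Proposition~\ref{prop:theta}(b). We have $D_r\ge0$
everywhere and $D_r\ge c$ on $V_1\times\cdots\times V_r$. Therefore
Proposition~\ref{prop:theta}(a) and Lemma~\ref{lem:averages}(b), with $E=U^r$,
yield
\[
 c\,a^r\le\int_{X^r}D_r\,d\theta_\delta\le\sup_{\bx\in U^r}D_{r,\Fcal}(\bx).
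 \qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

\subsection{From the degree bound to Weyl mean equicontinuity}

\begin{theorem}\label{thm:forward}
If $\tdeg_G(X)\le r-1$, then $(X,G)$ is Weyl mean $r$-equicontinuous.
\end{theorem}

\begin{proof}
Suppose not. Then there are $\varepsilon>0$, tuples $\bx^k\in X^r$ whose
diameters tend to $0$, and F{\o}lner sequences $\Fcal_k$ with
$D_{r,\Fcal_k}(\bx^k)\ge\varepsilon$. By Lemma~\ref{lem:averages}(a), there
are measures $\lambda_k\in\M_G(X^r)$ supported on $\overline{G\bx^k}$ with
$\int D_r\,d\lambda_k\ge\varepsilon$. The function
\[
 h(\bx):=\max_{i<j}d_Y(\pi(x_i),\pi(x_j))
\]
is continuous and invariant, so $\int h\,d\lambda_k=h(\bx^k)\to0$. A weak*
cluster point $\lambda\in\M_G(X^r)$ of $(\lambda_k)$ thus satisfies
\begin{equation}\label{eq:limit}
 \int D_r\,d\lambda\ge\varepsilon,
 \qquad
 \int h\,d\lambda=0.
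\end{equation}

Let $\mu\in\M_G(X)$ be the average of the $r$ marginals of $\lambda$. By
hypothesis, there is a conull Borel set $Y_0\subseteq Y$ such that, for
$y\in Y_0$, the measure $\mu_y$ is carried by at most $r-1$ points of
$\pi^{-1}(y)$. Put
\[
 E:=\{x\in\pi^{-1}(Y_0):\mu_{\pi(x)}(\{x\})>0\}.
\]
This set is Borel, because $x\mapsto\mu_{\pi(x)}(\{x\})$ is obtained by
integrating the indicator of the diagonal against a Borel kernel. It meets
each fiber in at most $r-1$ points, and $\mu(E)=1$. Every marginal of
$\lambda$ is at most $r\mu$, so $\lambda(E^r)=1$.

Since $\int h\,d\lambda=0$, the $r$ coordinates of $\lambda$-almost every
tuple lie in a single fiber. They also lie in $E$, so two of them coincide.
Hence $\int D_r\,d\lambda=0$, contrary to \eqref{eq:limit}.
\end{proof}

\subsection{From large degree to mean sensitivity}

\begin{theorem}\label{thm:converse}
If $\tdeg_G(X)\ge r$, then there is $\varepsilon>0$ with the following
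property. For every F{\o}lner sequence $\Fcal$ and every nonempty open set
$U\subseteq X$, some $\bx\in U^r$ satisfies $D_{r,\Fcal}(\bx)>\varepsilon$.
\end{theorem}

\begin{proof}
Choose $\mu\in\M_G(X)$ such that $|\supp(\mu_y)|\ge r$ for a set of $y$ of
positive $\nu$-measure, and fix a countable base of $X$. For each such $y$,
there are basic open sets $V_1,\ldots,V_r$ with pairwise disjoint closures and
$\mu_y(V_i)>0$ for all $i$. There are only countably many choices, so one of
them works on a set of positive $\nu$-measure. For this choice, the numbers
$a$ and $c$ in \eqref{eq:ac} are both positive. By Theorem~\ref{thm:local}, we
may take $\varepsilon:=c\,a^r/2$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:forward} is (iii)$\Rightarrow$(i), and
(i)$\Rightarrow$(ii) holds because $D_{r,\Fcal}\le D_r^W$. If (iii) fails,
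apply Theorem~\ref{thm:converse} to open sets of arbitrarily small diameter.
It shows that $(X,G)$ is not $\Fcal$-mean $r$-equicontinuous for any $\Fcal$.
This proves (ii)$\Rightarrow$(iii).
\end{proof}

\begin{remark}
Theorems~\ref{thm:forward} and~\ref{thm:converse} also give a dichotomy. Either
$(X,G)$ is Weyl mean $r$-equicontinuous, or it is mean $r$-sensitive with one
constant that serves all open sets and all F{\o}lner sequences. For
$G=\mathbb Z$ and the standard averages, this recovers the Auslander--Yorke
type dichotomy of \cite{BHJ}.
\end{remark}

\end{document}
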